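\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cN}{\mathcal N}

\begin{document}

\title{Global bifurcation diagram of a 3-component reaction-diffusion system: from the Turing points to transition layers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Breden, Lessard and Vanicat validated by computer finitely many arcs of steady states of a competition model of Iida, Mimura and Ninomiya, away from the bifurcation points. For the same system and the same parameter values, we prove that every primary branch continues to zero diffusion. For each $k\ge3$, the $k$-th branch contains two curves which keep their nodal shape from the Turing point down to a pattern with $k$ transition layers. Each curve carries at least $k-1$, and only finitely many, secondary bifurcations. The range $k\ge3$ is optimal: the corresponding patterns with one or two layers do not exist. The proofs are not computer-assisted.
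\end{abstract}

\begin{center}
{\bf\small Keywords}\\
{\small Equilibria of systems of PDEs $\cdot$ Global bifurcation $\cdot$ Secondary bifurcation $\cdot$ Transition layers}\\[4pt]
{\bf\small Mathematics Subject Classification (2020): 35B32 $\cdot$ 35B25 $\cdot$ 35K57}
\end{center}

\section{Introduction}\label{sec:intro}

For a scalar equation on an interval, Sturm's theorem keeps the branches of different modes apart, so that they can be followed globally. A system with a Turing instability has in general no such invariant. The theorems of Crandall and Rabinowitz \cite{CR,Ra} still produce branches, but they do not tell whether these merge, where they end, or whether they bifurcate again. We study these questions for the model of \cite{IMN} with the parameter values of \cite{BLV}. The stationary problem is
\begin{equation}\label{sys}
\left\{\begin{aligned}
&d\,x''+(5-3(x+y)-z)x+\varepsilon^{-1}\big(y(1-z)-xz\big)=0,\\
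&(d+3)y''+(5-3(x+y)-z)y-\varepsilon^{-1}\big(y(1-z)-xz\big)=0,\\
&d\,z''+(2-x-y-3z)z=0,
\end{aligned}\right.
\end{equation}
for $\xi\in[0,1]$, with Neumann conditions, $\varepsilon=0.01$ and a free parameter $d>0$. A \emph{steady state} is a positive solution $U=(x,y,z)$. The only constant one is $U^*=(\frac{91}{64},\frac{13}{64},\frac18)$.

As $\varepsilon\to0$ the system approximates a triangular cross-diffusion model \cite{IMN,IM}, and numerical diagrams for both can be found in \cite{KS}. Breden, Lessard and Vanicat \cite[Theorem 1]{BLV} validated finitely many compact arcs of the diagram of \eqref{sys}, and deduced that eleven steady states co-exist at $d=0.006$. Their theorem leaves out the bifurcation points and the limit $d\to0$. For the cross-diffusion model, later computer-assisted proofs give individual steady states \cite{BC}, compact arcs \cite{BH} and individual bifurcation points \cite{BSW}.

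We extend steady states evenly and periodically to $\mathbb R$, and call $U$ \emph{$k$-symmetric} if $U'(1/k)=0$. The nodal property that we follow is
\begin{equation}\label{M}
z'>0\quad\text{at every point of $(0,1/k)$ where } z\le 1/3.
\end{equation}
A sequence of $k$-symmetric steady states satisfying \eqref{M}, with $d\to0$, \emph{forms $k$ layers} if $y$ converges uniformly to a positive function and, for some $\xi_*\in(0,1/k)$, we have $z\to0$ on $[0,\xi_*)$ and $\liminf z\ge1/3$ on $(\xi_*,1/k]$. A steady state is \emph{nondegenerate} if the linearized Neumann problem on $[0,1]$ has only the zero solution. A nonconstant point of a curve of steady states is a \emph{secondary bifurcation point} if it is a limit of steady states which are not on the curve.

Finally, set
\begin{equation}\label{dk}
H(m)=\frac{909-1097m-64m^2}{10400+34613m+5639m^2},\qquad d_k=\frac{m_k}{\pi^2k^2},\qquad B_k=(d_k,U^*),
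\end{equation}
where $m_k$ is the unique positive solution of $1/H(m)-m=3\pi^2k^2$.

\begin{theorem}[\bf Global bifurcation diagram]\label{thm:main}\
\begin{enumerate}
\item[(a)] The bifurcation points on the constant branch are exactly the $B_k$, $k\ge1$. They are simple, and $d_1>d_2>\dots\to0$. The continuum bifurcating from $B_k$ covers the whole interval $0<d\le d_k$.
\item[(b)] For every $k\ge3$, two simple curves $\Gamma_k^\pm$ of $k$-symmetric steady states start at $B_k$, and $d\to0$ along each of them. Property \eqref{M} holds on $\Gamma_k^+\setminus\{B_k\}$, and $\Gamma_k^-$ is the translate of $\Gamma_k^+$ by $1/k$. Apart from their starting points, all these curves are pairwise disjoint.
\item[(c)] All but finitely many points of $\Gamma_k^\pm$ are nondegenerate. Near such a point the curve is an analytic graph over $d$ and there is no other steady state.
\item[(d)] Each of $\Gamma_k^+$ and $\Gamma_k^-$ contains at least $k-1$ secondary bifurcation points.
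\item[(e)] Every sequence in $\Gamma_k^+$ with $d\to0$ has a subsequence which forms $k$ layers.
\end{enumerate}
\end{theorem}

The idea is to single out a combination $v$ of $x$ and $y$ which varies little on an interval of length $1/k$. For constant $v$, the other two equations behave much like a scalar bistable equation. We show that \eqref{M} can be lost along a branch only if the oscillation of $v$ exceeds an explicit amount, and that the equation for $v$ forbids this when $k\ge3$. A positivity property of the linearization then yields a real Floquet discriminant. Comparing it at the two ends of the curve gives the secondary bifurcations.

Several ingredients have predecessors. For two-component systems, the link between Turing branches and layered solutions goes back to Nishiura \cite{Ni} and to Fujii, Mimura and Nishiura \cite{FMN}, who start from the limit of large inhibitor diffusion. Here that diffusion is fixed, and the fast subsystem is not scalar. Lemma~\ref{lem:crit} is in the spirit of the ordering lemma of \cite{vdB}. Section~\ref{sec:lin} is a compactness version of the SLEP method of Nishiura and Fujii \cite{NF}. The use of analyticity to extract a curve from a continuum is due to Dancer \cite{Da}.

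\begin{corollary}[\bf Co-existence of steady states]\label{cor}
For every $d>0$, \eqref{sys} has at least $1+2\#\{k\ge3: d_k>d\}\ge2\lfloor(15d)^{-1/2}\rfloor-3$ steady states.
\end{corollary}

The description in (b)--(e) cannot be extended to the first two modes.

\begin{theorem}[\bf The range $k\ge3$ is optimal]\label{thm:sharp}
For $k=1$ and $k=2$, no sequence of steady states forms $k$ layers.
\end{theorem}

The obstruction is the one behind the splitting of mesas in \cite{KWW}: a long plateau would pass the fold of the nullcline. We do not determine the exact number or the position of the secondary bifurcations. In this respect the enclosures of \cite{BLV} remain more precise on the arcs that they cover.

Section~\ref{sec:method} describes the method, and Section~\ref{sec:est} contains the estimates which preserve \eqref{M}. Section~\ref{sec:limit} treats the limit $d\to0$. The main results are proved in Section~\ref{sec:proofs}. Some elementary inequalities are checked in the Appendix.

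\section{Description of the method}\label{sec:method}

\subsection{A change of unknowns}

Let $\ell=1/k$, $\delta=d/(d+3)$, $u=x+y$, $v=y+\delta x$, $R=5-3u-z$ and $S=2-u-3z$. Dots denote derivatives in $t=\xi/\sqrt d$. Then $0<v<u$, and \eqref{sys} becomes
\begin{equation}\label{uzv}
\ddot u=-G(u,z,v),\qquad \ddot z=-Sz,\qquad (d+3)v''=-Ru,
\end{equation}
where $G=(95+3u+z)v+(5-3u-101z)u-\delta u(95+3u-99z)$. Substituting $u=2-3z-S$ gives
\begin{equation}\label{S}
\ddot S=N(S,z,v):=\gamma S-P(z,v),\qquad \gamma=A(v)+Bz-3(1+\delta)S,
\end{equation}
with $A(v)=7+107\delta-3v$, $B=86-117\delta$, $q=276-324\delta$ and
\[
P(z,v)=2+202\delta-101v+(181-519\delta+8v)z-qz^2=-G(2-3z,z,v).
\]
Note that $\partial_vN=100-R>0$ and that
\begin{equation}\label{Ru}
Ru=F(z)+(7-17z)S-3S^2,\qquad F(z)=(8z-1)(2-3z).
\end{equation}
For a nonconstant steady state we write $\av\cdot$ for the mean value, and
\[
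a=\min z,\quad b=\max z,\quad v_1=\min v,\quad v_2=\max v,\quad h=v_2-v_1,\quad P_i=P(\cdot,v_i).
\]

\begin{lem}\label{lem:basic}
A nonconstant steady state satisfies $1/8<b<2/3$, $u\le15$ and
\begin{equation}\label{means}
\av{Ru}=\av{zS}=0,\qquad \av S<0,\qquad \av F=-7\av S+3\av{S^2}.
\end{equation}
A limit of such states with $d$ bounded away from $0$ is positive. There are no such states for large $d$.
\end{lem}

\begin{proof}
If $z$ were constant, then $u$ and $v$ would be too. So $\av S=-\av{\dot z^2/z^2}<0$, and \eqref{means} follows from \eqref{uzv} and \eqref{Ru}. Thus $\av F>0$ and $b>1/8$. At a maximum of $z$ we have $S\ge0$, so $b<2/3$. From $\av{Ru}=0$ we get $\av v\le\av u\le5/3$, and then $v\le3$ because $Ru\le25/12$. At a maximum of $u$ with $u\ge6$ we have $0\le G\le300-(3u-5)u/2$, so $u\le15$.

Since $R$ vanishes somewhere, $\max u\ge13/9$. Limits are therefore positive by the strong maximum principle. For large $d$, $U'$ solves a linear Dirichlet problem with coefficients $O(1/d)$, so it vanishes.
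\end{proof}

\subsection{Three comparison lemmas}

\begin{lem}\label{lem:crit}
Let $z$ be nonconstant, with a critical point where $z=c$. If $P_2(c)\ge0$, then $\ddot z<0$ at this point. If $P_1(c)\le0$, then $\ddot z>0$ at this point.
\end{lem}

\begin{proof}
Put $p=u-(2-3c)$ and $\zeta=z-c$. The function $-G/u$ increases with $u$, and also with $z$ when $v\le u$. Hence
\[
\ddot p=\alpha p+\beta\zeta+\frac{uP(c,v)}{2-3c},\qquad \ddot\zeta=z(p+3\zeta),
\]
with $\alpha(t),\beta(t)>0$. Suppose that $P_2(c)\ge0$ and that $p\ge0$ at the critical point. Reversing $t$ if necessary, we may assume $\dot p\ge0$ there. From then on $p$ and $\zeta$ are nonnegative, nondecreasing and convex. Being bounded, $\zeta$ vanishes on a half-line, hence everywhere by analyticity. This is a contradiction. The second statement follows by changing signs.
\end{proof}

\begin{lem}\label{lem:bar}
Let $0<v_0\le v_1$. Let $\sigma$ be concave and $C^1$ on $[0,b]$, with $\sigma'\ge-3$ and $N(\sigma,z,v_0)+z\sigma\sigma'\ge0$. Then $S\le\sigma(z)$.
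\end{lem}

\begin{proof}
At a positive maximum of $S-\sigma(z)$ we have $\ddot S\le\sigma'(z)\ddot z$, so $N(S,z,v_0)+zS\sigma'(z)\le0$. As a function of $S$, the left side is concave and is nonnegative at $S=\sigma(z)$. At $S=2-3z$ it equals $(95+z)v_0+(3+\sigma')z(2-3z)>0$. So it is positive in between, a contradiction.
\end{proof}

A \emph{lap} is an interval on which $z$ is monotone, with $\dot z=0$ at both ends. On a lap we use $z$ as the variable of integration.

\begin{lem}\label{lem:lap}
On a lap with range $[c,c']$,
\begin{equation}\label{lap}
\int zS\,dz=0,\qquad \int P_2\,dz\le\tfrac12cS(c)^2.
\end{equation}
If $\delta=0$ and $v$ is constant, then $\int z^2S\,dz>0$ and
\begin{equation}\label{lap0}
\int P\,dz=\int\big(AS-\tfrac52S^2\big)dz-\big[\tfrac12zS^2\big]_c^{c'},\qquad
\int zP\,dz=86\int z^2S\,dz-\big[\tfrac12z^2S^2\big]_c^{c'}.
\end{equation}
\end{lem}

\begin{proof}
Integration by parts with $\ddot z=-Sz$ gives $\int zS\,dz=0$ and
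\begin{align*}
\int S\,dz&=-\tfrac12\int \dot z^2z^{-2}dz,& \int z^2S\,dz&=\tfrac12\int\dot z^2dz,\\
\int\ddot S\,dz&=[\tfrac12zS^2]-\tfrac12\int S^2dz,& \int z\ddot S\,dz&=[\tfrac12z^2S^2]-3\int zS^2dz.
\end{align*}
Insert these in $\ddot S\le N(S,z,v_2)$ and in \eqref{S}.
\end{proof}

\subsection{The primary bifurcation points}\label{sec:primary}

Linearize \eqref{uzv}--\eqref{Ru} at $U^*$, where $v=13(1+7\delta)/64$. Consider a mode $\cos\omega\xi$ and put $m=d\omega^2$. If $z$ has amplitude $1$, then $S$ has amplitude $8m$ and $v$ has amplitude $13(1+3m)/((d+3)\omega^2)$. Equation \eqref{S} becomes
\begin{equation}\label{cubic}
64m^3+(1097+5639\delta)m^2-(909-34613\delta)m+10400\delta=0.
\end{equation}
This says $\delta=mH(m)$, or equivalently $3\omega^2=1/H(m)-m$. The last function has positive derivative where $m,H>0$. So $\omega=k\pi$ occurs exactly when $d=d_k$, and $m_k$ increases with $k$. One finds $0.24<m_1<0.25$, $0.56<m_2<0.57$, and $2/3<m_k<0.8$ for $k\ge3$. In particular $d_1>d_2$.

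The cubic \eqref{cubic} always has a negative root. Hence $mH(m)$ has a single critical point in the range $m,H>0$, which is a maximum. It lies to the right of $m_1$, since $0.27H(0.27)>0.25H(0.25)$. It lies to the left of $m_2$, since $d_1>d_2$. Therefore $d_k$ decreases strictly, and $\omega$ crosses $k\pi$ at $d_k$ with nonzero speed. For $k\ge2$, the other positive root of \eqref{cubic} at $d_k$ has a frequency $\omega_k<\pi$.

By \cite{CR}, the nonconstant steady states near $B_k$ form one curve, with $z=\frac18-s\cos k\pi\xi+o(s)$. They are $k$-symmetric, by the same theorem applied on $[0,\ell]$.

\subsection{An invariant class of steady states}

Fix $k\ge3$ and let $\bar v=(19+39\delta)/59$, so that $P(\frac13,\bar v)=0$. When $v_2\le\bar v$, denote by $z_1\le z_2$ the smaller roots of $P_1$ and $P_2$. Let $\cN$ be the set of $k$-symmetric steady states $(d,U)$ which satisfy \eqref{M} and
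\begin{equation}\label{class}
d<1/25,\qquad v_2<\bar v,\qquad z(0)<z_1,\qquad z(\ell)>z_2 .
\end{equation}

\begin{prop}\label{prop:class}
The set $\cN$ is open and closed among nonconstant $k$-symmetric steady states. Its closure in $\{d>0\}$ is $\cN\cup\{B_k\}$. Near $B_k$ it is the half-curve $s>0$.
\end{prop}

\section{Analytic estimates}\label{sec:est}

In this section $(d,U)$ is a nonconstant steady state in the closure of $\cN$. Thus $\min(z,\frac13)$ is nondecreasing on $[0,\ell]$, and \eqref{class} holds with weak inequalities. We have
\[
\delta\le\tfrac1{76},\quad v<\tfrac13,\quad A\ge6,\quad B\ge84.4,\quad q\ge271.7,\quad \frac{q}{101(1-\delta)}\ge2.72,\quad \partial_zP\le184-552z .
\]
Let $z_m\le0.3326$ be the vertex of the parabola $P_2$. Define $E$, $\bar a$, $\bar h$ and $r>0$ by
\[
E=z_m-a,\qquad \bar a=a+\frac\delta2,\qquad \bar h=\frac h{1-\delta},\qquad
\tilde P:=P_2+101h=q\big(r^2-(z-z_m)^2\big).
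\]
Then $\tilde P\ge P_1$, with equality at $0$, so $\tilde z:=z_m-r\in[0,z_1]$. Lemma~\ref{lem:crit} gives $P_1(b)>0$, so $b\le z_m+r$.

\subsection{Definition of some bounds}

The next lemma is an application of Lemma~\ref{lem:bar}. The three barriers are checked in Appendix~\ref{app:bar}.

\begin{lem}\label{lem:three}
There is a constant $L\ge6+84\tilde z$ such that:
\begin{enumerate}
\item[(i)] $S\le\frac25+13z$;
\item[(ii)] $S\le\tilde P(z)/L$ wherever $z\le z_m$;
\item[(iii)] if $v_2=\bar v$, then $S\le(1+4\tilde z)\tilde P(z)/(L(1+4z))$.
\end{enumerate}
\end{lem}

Let $s=-\min S>0$. Since $P_1(a)\le0<P_1(b)$, we have $-P_2(b)\le(101-8b)h\le-P_2(a)$. By convexity, $-P_2\le-P_2(a)$ on $[a,b]$. Evaluating \eqref{S} at a minimum of $S$ therefore gives
\begin{equation}\label{s}
(6+84a+3s)s\le-P_2(a).
\end{equation}

Next we bound $h$. Let $M_\pm=\max(\pm Ru)$ and $\rho=-\min R$. A minimum and a maximum of $v$ lie at distance at most $1/3$. Integrating the equation for $v$ from both points gives
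\begin{equation}\label{osc}
54\bar h\le\frac{M_+M_-}{M_++M_-},\qquad M_+\le\frac{25}{12},\qquad M_-\le\frac{\rho(5+\rho)}3 .
\end{equation}
In particular $\bar h<0.0386$.

\begin{lem}\label{lem:osc}
We have $\bar a\le0.203$ and
\begin{gather}
\rho(4+\rho+99\bar a)\le97.3-100\bar a(5-\bar a),\label{rho}\\
\bar h<0.0523-\bar a/5.\label{U}
\end{gather}
If $a\ge1/24$ and $b\le0.3$, then also
\begin{equation}\label{lip}
\Lambda\bar h\le\bar h+1.62(b-a),\qquad \Lambda=54\big(\sqrt{\kappa_-}+\sqrt{\kappa_+}\big)^2,
\end{equation}
where $\kappa_-=\dfrac{4+\rho+99\bar a}{100(5+\rho)}$ and $\kappa_+=\dfrac{4+99\max(\bar a,1/8)}{500}$.
\end{lem}

\begin{proof}
Put $\hat z=\delta+(1-\delta)z$ and $300V(z)=100\hat z(5-z)+z(8z-1)/3$. Then $300V'\ge360$, and \eqref{uzv} gives
\begin{equation}\label{R}
\ddot R=\beta R+300(v-V(z)),\qquad \beta=3(1+\delta)u-3v+100\hat z+\tfrac z3\ge4-R+99z+100\delta(1-z).
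\end{equation}
At a minimum of $R$ we get $\rho(4+\rho+99\bar a)\le300X$, where $X=v_2-V(a)$. Since $V(0.21)>\bar v$, we have $a<0.21$. Then
\[
300X+100\bar a(5-\bar a)\le96.63+\delta(500a-100a^2-51.6)\le97.3 .
\]
This proves \eqref{rho}, and hence $\bar a\le0.203$.

Let $w=5+2\rho$. By \eqref{osc}, $\bar h\le\frac{25}{648}(1-25/w^2)$. If \eqref{U} failed, we would have $\bar a\ge0.0685+4.82/w^2$. The left side of \eqref{rho} would then exceed the right side by at least
\[
\Big(\frac{w^2}4+\frac{1058}{w^2}\Big)+\Big(2.89w+\frac{238.5}w\Big)-84.3\ge32.5+52.5-84.3>0 .
\]

It remains to prove \eqref{lip}. We already have $\kappa_-M_-\le X$. Fix $z$ and $v$ at a maximum of $R$, and regard the right side of \eqref{R} as a function of $R$, with $u=(5-z-R)/3$. It is concave, nonpositive at $\max R$, and positive at $5-z$. So it is nonpositive at $\rho_+=\min(\max R,5/2)$, whence
\[
\rho_+\big(4-\rho_++99(z+\delta/2)\big)\le300(V(z)-v_1).
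\]
As $300V'>99\rho_+$, we may replace $z$ by $b$. With $M_+\le\rho_+(5-\rho_+)/3$ this gives $\kappa_+M_+\le V(b)-v_1$. Finally $V(b)-V(a)\le1.62(b-a)$, because $a+b\ge1/6$. Thus $\kappa_-M_-+\kappa_+M_+\le h+1.62(b-a)$, and \eqref{lip} follows from \eqref{osc} and the Cauchy--Schwarz inequality.
\end{proof}

We now exclude the three ways of reaching the boundary of $\cN$.

\subsection{Case $d=1/25$}\label{sec:D}

Since $z_2\le b$, we have $-P_2(a)\le(184-552a)(b-a)$. Also $-P_2(a)\le31$ and $a(184-552a)\le0.9(6+84a)$. So \eqref{s} gives the first two bounds in
\begin{equation}\label{Sbounds}
s\le2.4,\qquad as\le0.9(b-a),\qquad b\max S\le\tfrac{184}{95}(b-a).
\end{equation}
The third holds because $\gamma=1-3v+95z+3(1+\delta)u+\delta(101-108z)\ge95z$, while $\gamma S\le P_1(z)\le184(z-a)$ at a maximum of $S$.

If $d=1/25$, the interval $[0,\ell]$ has $t$-length at most $5/3$. Some point is then within $1.05$ of a minimum of $z$ and within $0.62$ of a maximum. At this point,
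\[
z-a\le a\big(\cosh(1.05\sqrt s)-1\big)\le0.69as\le0.621(b-a),\qquad b-z\le\tfrac{0.62^2}2\,b\max S\le0.373(b-a).
\]
Adding these gives a contradiction.

\subsection{Case $v_2=\bar v$}\label{sec:A}

Here $z_m\ge0.3253$ and $\bar a\ge0.331-E$. Since $P_2(\frac13)=0$, we can write $P_2=\eta-\Pi$ with $\Pi=q(z-z_m)^2$ and $0\le\eta\le0.018$, and we have
\begin{equation}\label{r}
r^2\le0.008^2+\bar h/2.72 .
\end{equation}
So $r\le0.12$ and $\tilde z\ge0.2$, and Lemma~\ref{lem:three}(iii) gives $S\le0.175$. Since $8u+3R=13+S$, it follows that $M_+\le13.175^2/96<1.81$.

\emph{A lower bound for $a$.} Apply $\int zS\,dz=0$ and Lemma~\ref{lem:three}(iii) to the lap which starts at $\xi=0$. For every $e\in[r,E]$ we obtain $\int_{z_m-e}^{z_m+r}z\tilde P/(1+4z)\,dz\ge0$. With $\zeta=z-z_m$ this reads
\[
4z_m\int_{-e}^r(r^2-\zeta^2)\,d\zeta+\int_{-e}^r\frac{\zeta(r^2-\zeta^2)}{z_m+\frac14+\zeta}\,d\zeta\ge0 .
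\]
In the second integral, the part $|\zeta|\le r$ is negative and the rest is at most $(e^2-r^2)^2/(1+4z_m-4e)$. Hence, for $e\in[2r,E]$,
\begin{equation}\label{e}
1.3(2.3-4e)(e-2r)\le3(e-r)^2 .
\end{equation}
We iterate this four times. In each column below, the bound on $M_-$ gives the bound on $r$ by \eqref{osc} and \eqref{r}. Then \eqref{e} fails at the value listed for $E$. Finally \eqref{rho} bounds $\rho$, which bounds $M_-$ in the next column.
\[
\begin{array}{c|cccc}
M_-\le&\infty&17.2&10.8&9.2\\
r\le&0.1113&0.106&0.1031&0.102\\
E<&0.28&0.25&0.24&0.235\\
\rho\le&5.1&3.7&3.3&3.3
\end{array}
\]
Thus $a\ge0.09$, $b\le0.435$ and $\tilde z\ge0.22$. By \eqref{s}, $s\le0.933$.

\emph{Mean values.} Let $S_\pm$ be the positive and negative parts of $S$. From $3v''\ge-1.81$ we get $\av{v_2-v}\le1.81/162$. On the set $\{S>0\}$ we have $\gamma\ge98z$ and $P\le\eta+99.3(v_2-v)$. The integral of $\ddot S$ over this set is nonpositive, so \eqref{S} gives $\av{zS_+}\le0.01151$. Since $\av{zS_-}=\av{zS_+}$, \eqref{means} yields
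\[
\av F\le\Big(\frac{7+3s}{a}-\frac{7-3\cdot0.175}{b}\Big)\av{zS_+}\le1.09 .
\]
Now average \eqref{S}, using $N(S,z,v)=N(S,z,v_2)-(100-R)(v_2-v)$ and $A(v_2)\le7.42$:
\[
\av\Pi\le\eta+103.3\av{v_2-v}+1.07\av F\le2.34 .
\]
Hence $\av{(z-z_m)^2}^{1/2}\le0.093$. But $F=\frac{169}{96}-24(z-\frac{19}{48})^2$, so
\[
\av F\ge\tfrac{169}{96}-24(0.093+0.071)^2>1.11 ,
\]
a contradiction.

\subsection{Case of a critical value in $[z_1,z_2]$}\label{sec:B}

Suppose that $z$ has a critical point in $[0,\ell]$ at a level $c\in[z_1,z_2]$. Then $z$ increases from $a$ to $c$, and continues up to a critical level $b'\ge\min(b,\frac13)\ge z_2$. Put $n=c-a$ and $\mu=-P_2(c)\ge0$.

\emph{The two laps.} By \eqref{lap} and Lemma~\ref{lem:three}(ii), $\int_a^cz\tilde P\,dz\ge0$. Jensen's inequality gives $\tilde z\le a+2n/3$, and evaluating the integral gives
\begin{equation}\label{low}
101h\ge\mu+q\,g(n),\qquad g(n):=n\Big(E-\frac{2n}3-\frac{n(2E-n)}{6(2a+n)}\Big).
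\end{equation}
Both conclusions also hold if $n=0$, since then $c=z_1$. Note that $g'(0)=E$ and $g''\le-1$.

If $b'>c$, then
\begin{equation}\label{up}
\frac1{b'-c}\int_c^{b'}P_2\,dz\le
\begin{cases}0&\text{if }n>0,\\ 0.05\mu&\text{if }n=0.\end{cases}
\end{equation}
Indeed, for $n>0$ the critical point is an inflection point, so $S(c)=0$ in \eqref{lap}. For $n=0$, \eqref{s} gives $as^2/2\le\mu^2/4032$, and $\mu\le184(b'-a)$.

On $[c,b']$ the function $\tilde P$ is concave and nonnegative, with mean at most $1.05\cdot101h$. If $c<1/8$, this gives $P_2(\frac18)\le1.1\cdot101h<4.3$. If $c\ge1/8$, then $P_2(\frac18)\le0$. In both cases $v_2\ge0.16$, so that $z_m\ge0.329-\delta/2>0.32$. Thus $E\ge0.329-\bar a$, and \eqref{U} gives
\begin{equation}\label{theta}
\bar h<\theta(E):=\min(E/5-0.0135,\ 0.0386).
\end{equation}
On the other hand, we check in Appendix~\ref{app:g} that
\begin{equation}\label{g}
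2.72\,g\ge\theta(E)\quad\text{on }[n_0,E],\qquad n_0=\min(1/12,E/2).
\end{equation}

\emph{The amplitude is small.} By \eqref{low}, \eqref{theta} and \eqref{g}, $n<n_0$. Hence $r\ge E-2n/3\ge2E/3$. If $b'\ge z_m$, the mean of $\tilde P$ on $[c,b']$ is at least $\frac23qr^2$. Then $\bar h\ge0.76E^2>E/5-0.0135$, which is impossible. So $b=b'<z_m$.

With $n'=b-c$, the mean of $P_2+\mu$ on $[c,b]$ equals $qn'(E-n-n'/3)$. This is at least $q(g(n+n')-g(n))$. Combining \eqref{low} and \eqref{up}, we get $\bar h\ge2.72\,\varphi(b-a)$, where $\varphi=g$ if $n>0$, and $\varphi(e)=e(E-e/3)/1.05$ if $n=0$. In both cases $\varphi$ is concave, $\varphi(0)=0$, and $\varphi\ge g$ on $[n_0,E]$ because $n_0\ge E/4$. It follows that
\[
b-a<n_0,\qquad \bar h\ge2.72\,g_*(b-a),\qquad g_*=g(n_0)/n_0 .
\]

\emph{Conclusion.} Since $b>1/8$, we now have $a>1/24$ and $b<0.3$. So \eqref{lip} applies and gives $\Lambda\le1+0.596/g_*$. The following table contradicts this.
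\[
\begin{array}{c|cccccc}
\bar a\in&[\frac1{24},.08]&[.08,.115]&[.115,.14]&[.14,.165]&[.165,.18]&[.18,.203]\\ \hline
\rho\le&5.6&3.8&2.4&1.6&0.9&0.5\\
\Lambda\ge&4.69&5.34&6.09&7.02&8.27&9.09\\
g_*\ge&0.167&0.142&0.121&0.0998&0.091&0.077\\
1+0.596/g_*\le&4.57&5.20&5.93&6.98&7.55&8.75
\end{array}
\]
The bounds on $\rho$ and $\Lambda$ come from \eqref{rho} and \eqref{lip} at the left end of each interval. The bound on $g_*$ comes from $E\ge0.329-\bar a$ at the right end; see Appendix~\ref{app:g}.

\subsection{Proof of Proposition~\ref{prop:class}}

In $\cN$, Lemma~\ref{lem:crit} gives $z''(0)>0$, and $z''(\ell)<0$ if $z(\ell)\le\frac13$. So $\cN$ is open.

Take a nonconstant point of the closure. By Sections~\ref{sec:D}--\ref{sec:B}, the inequalities \eqref{class} are strict. Suppose that $z$ has an interior critical point at a level $c\le\frac13$. Then $z''\ge0$ there, so $c<z_2$ by Lemma~\ref{lem:crit}. Hence $z''=0$, and $c>z_1$ by the same lemma. Section~\ref{sec:B} excludes this. So \eqref{M} holds and $\cN$ is closed.

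A constant point of the closure is some $B_{jk}$, and \eqref{M} forces $j=1$. At $B_k$, the amplitude of $v$ found in Section~\ref{sec:primary} is below $0.17$, and $|\partial_vP|<\partial_zP$. So the half-curve $s>0$ satisfies \eqref{M} and \eqref{class}, while the other half violates \eqref{M}. \qed

\section{The limit of small diffusion}\label{sec:limit}

\subsection{Formation of layers}\label{sec:blow}

Consider $k$-symmetric steady states satisfying \eqref{M}, with $d\to0$. We pass to subsequences freely. By Lemma~\ref{lem:basic}, $v$ converges in $C^1$. We assume that its limit, still denoted by $v$, is positive. In $\cN$ this is automatic, since $P_1(0)<0$.

A \emph{blow-up} is a limit of $(u,z)(\xi_d+\sqrt d\,t)$. It is a bounded entire solution of the first two equations of \eqref{uzv}, with $\delta=0$ and $v$ constant. Lemmas~\ref{lem:crit} and \ref{lem:lap} apply to it with the same proofs, and laps may now be unbounded. If $z$ is constant then so is $u$. For $z\equiv0$ this holds because $G(\cdot,0,v)$ changes sign once on $(0,\infty)$, from positive to negative.

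Consider a lap of a nonconstant blow-up. At its top $P\ge0$, so $P(\cdot,v)$ has real roots $z_0\le z_+$, and $z_0<\frac13$. By Lemma~\ref{lem:crit}, a finite end of the lap is a strict maximum, or a strict minimum below $z_0$. At an infinite end the solution tends to an equilibrium. This equilibrium is not at the level $z_0$: use \eqref{lap} for a lower end, and the second identity of \eqref{lap0} for an upper end. So an infinite lower end has $z\to0$, and then $z_0>0$ by \eqref{lap}. An infinite upper end has $z\to z_+$.

In particular, \emph{a blow-up with $z\ge\frac13$ is constant}. Moreover, \eqref{M} allows a minimum only at $\xi=0$ and a maximum only at $\xi=\ell$. So a nonconstant blow-up either rises from a minimum at $\xi=0$ to $z_+$, or rises from $0$ to a maximum at $\xi=\ell$, or is a \emph{front}. By a front we mean that $\dot z>0$ on $\mathbb R$, with limits $0$ and $z_+$.

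On a front, \eqref{lap} gives $\int_0^{z_+}P\,dz\le0$. Now $P$ decreases with $v$, $P(0.49,0.244)>0$ and $\int_0^{0.49}P(z,0.244)\,dz>0$. Therefore
\begin{equation}\label{244}
v>0.244\quad\text{on every front.}
\end{equation}

\begin{prop}\label{prop:layer}
Every sequence in $\cN$ with $d\to0$ has a subsequence which forms $k$ layers. On $[0,\ell]$ its only nonconstant blow-up, up to translation, is a front located at $\xi_*$.
\end{prop}

\begin{proof}
Suppose first that all blow-ups are constant. At a zero of $R$ we then have $(z,v)\to(\frac18,\frac{13}{64})$. Since $h<0.0386$, the three levels $0$, $z_0(v)$ and $z_+(v)$ stay apart. So $z-z_0(v)\to0$ uniformly, and $0.09\le z\le0.17$. We claim that
\begin{equation}\label{claim}
b-a=(1+o(1))(z_2-z_1).
\end{equation}
This is clear unless $b-a\to0$. In that case $S$ and $R$ are $O(b-a)$, by \eqref{Sbounds} and because $R$ has a zero. Let $c\in[z_1,z_2]$ be the root of $P(\cdot,v(0))$. Locally in $t$, $(v-v(0))/(b-a)\to0$. So $(z-c,S)/(b-a)$ tends to a bounded even solution of the equations for $z$ and $S$, linearized at $U^*$ with $\delta=0$ and $v$ fixed. Their characteristic polynomial is $64m^2+1097m-909$, so the limit is a multiple of a single cosine. It is monotone for $t>0$, hence zero. Thus $a=c+o(b-a)$. The same argument applies at $\ell$, and \eqref{claim} follows.

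In this range $h\ge0.8(z_2-z_1)$. But \eqref{lip} holds with $\Lambda\ge4.2$, and gives $h\le0.51(b-a)$. This contradicts \eqref{claim}.

So some blow-up is nonconstant. By \eqref{M}, the blow-ups far to the left of an end with $z\to0$ have $z\equiv0$, and there $Ru=-(95+3u)v<0$. Those far to the right of an end with $z\to z_+\ge\frac13$ are constant, and there $Ru=F(z_+(v))>0$. Since $\av{Ru}=0$, both regions have positive length. Hence the blow-up is a front at an interior point.
\end{proof}

\subsection{The linearized problem}\label{sec:lin}

Let $W=(-u,z)$. For $\lambda\ge0$, consider
\begin{equation}\label{lin}
d\Phi''+(J-\lambda)\Phi=\nu\mathbf b,\qquad (d+3)\nu''+\mathbf e\cdot\Phi=0,
\end{equation}
where
\[
J=\begin{pmatrix}G_u&-G_z\\ z&S-3z\end{pmatrix},\qquad \mathbf b=(G_v,0),\qquad \mathbf e=(3u-R,-u).
\]
For $\lambda=0$ this is the linearization of \eqref{uzv}, and $(W',v')$ solves it.

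\begin{prop}\label{prop:lin}
For $(d,U)\in\cN$ with $d$ small, \eqref{lin} has no nonzero solution in the following cases:
\begin{enumerate}
\item[(i)] $\lambda=0$, with Neumann conditions on $[0,\ell]$;
\item[(ii)] $\lambda=0$, with $(\Phi,\nu)(\xi+2\ell)=e^{i\vartheta}(\Phi,\nu)(\xi)$ and $2\pi/k\le\vartheta\le\pi$;
\item[(iii)] $\lambda\ge0$, with Neumann conditions at one end of $[0,\ell]$ and Dirichlet conditions at the other.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that such solutions exist along a sequence as in Proposition~\ref{prop:layer}. In cases (i) and (iii), extend them to $\mathbb R$ by reflection. All norms below are supremum norms. In case (iii) we have $\|\nu\|\le C\|\Phi\|$, and $\|\Phi\|\le C\|\nu\|/\lambda$ for large $\lambda$. So we may assume $\lambda\to\lambda_0<\infty$.

\emph{Step 1: the plateaus.} Let $f$ be the limit of $Ru$. Then $3v''+f=0$, with $f<0$ on $[0,\xi_*)$ and $f>0$ on $(\xi_*,\ell]$. So $v'>0$ on $(0,\ell)$, and $v>0.2$ by \eqref{244}.

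Where $z=0$, $J$ is triangular with negative diagonal. Where $z=z_+\ge\frac13$, it has trace $-\gamma<0$ and determinant $-z\partial_zP>0$. So its eigenvalues, which are real, are negative. Put $Q_\lambda=\mathbf e\cdot(J-\lambda)^{-1}\mathbf b$. Then $f'=Q_0v'$ on both plateaus. Where $z=0$ we have $Q_\lambda<0$. Where $z=z_+$,
\[
Q_\lambda=(101-8z)\frac{(17z-7)\lambda+z(48z-19)}{\lambda^2+\gamma\lambda-z\partial_zP}\le\frac{101}5<3\Big(\frac\pi{2\ell}\Big)^2 .
\]
Hence $-3\partial_\xi^2-Q_\lambda$ is positive definite on every subinterval of $[0,\ell]$, under mixed or Dirichlet conditions.

\emph{Step 2: the front.} Lemma~\ref{lem:three}(i) gives $-G_u=7+83z-6S-3v>0$ on the front, and also $G_z<0$. The maximum principle for $\dot u$ then gives $\dot u<0$. So $\mathcal L=\partial_t^2+J(t)$ has positive off-diagonal coefficients, limit matrices with negative eigenvalues, and the positive decaying null vector $\dot W$.

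For such an operator the following holds \cite[Chapter 4, Theorem 5.1]{VVV}. The equation $\mathcal L\Theta=\lambda\Theta$ has no nonzero decaying solution if $\lambda>0$, and only multiples of $\dot W$ if $\lambda=0$. Moreover the adjoint has a positive decaying null vector. Bounded solutions decay exponentially here, because the limit systems are hyperbolic.

\emph{Step 3: the limit problem.} Let $\xi_i$ be the reflections of $\xi_*$. Let $\chi_i$ be fixed cut-off functions with disjoint supports, equal to $1$ near $\xi_i$. Write $\Phi=\Theta+\sum p_i\chi_iW'$, choosing $p_i$ so that the second component of $\Theta$ vanishes at the center of each front. Normalize by
\[
\|\Theta\|+\|\nu\|+(1+\lambda/\sqrt d)\max|p_i|=1 .
\]
Away from the fronts, $\dot W$ and $\ddot W$ tend to $0$. Hence, uniformly,
\begin{align}
d\Theta''+(J-\lambda)\Theta&=\Big(\nu-\sum p_i\chi_iv'\Big)\mathbf b+\sum\frac{\lambda p_i}{\sqrt d}\chi_i\dot W+o(1),\label{Th}\\
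(d+3)\nu''&=-\mathbf e\cdot\Theta-\sum p_i\chi_i(Ru)'.\notag
\end{align}
So $\nu'$ is bounded. We may assume that $\nu$ and $p_i$ converge, and that $\lambda p_i/\sqrt d\to\mu_i$. If $\lambda_0>0$, the limits $p_i$ vanish.

Blowing up \eqref{Th} at any $\xi\ne\xi_i$ shows that $\Theta\to(\nu-\sum p_i\chi_iv')(J-\lambda_0)^{-1}\mathbf b$ there. Therefore
\begin{equation}\label{hill}
3\nu''+Q_{\lambda_0}\nu+\sum p_i[f]_i\,\delta_{\xi_i}=0,
\end{equation}
where $[f]_i$ is the jump of $f$ at $\xi_i$ and $\delta_{\xi_i}$ is a Dirac mass. Blowing up at a front gives
\begin{equation}\label{inner}
(\mathcal L-\lambda_0)\Theta=(\nu-p_iv')(\xi_i)\,\mathbf b+\mu_i\dot W .
\end{equation}
If $\lambda_0=0$, we pair this with the adjoint null vector and obtain, with a constant $c_0>0$,
\begin{equation}\label{solv}
(p_iv'-\nu)(\xi_i)=c_0\mu_i\operatorname{sign}v'(\xi_i).
\end{equation}

\emph{Step 4: the limit vanishes.} In cases (i) and (ii), $\mu_i=0$ and $p_i=\nu(\xi_i)/v'(\xi_i)$. Then \eqref{hill} is a Hill equation with the $2\ell$-periodic solution $v'$. Its only Floquet multiplier is $1$, so $\nu=0$ in case (ii).

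In case (i), the Wronskian gives $\nu(0)v''(0)=\nu(\ell)v''(\ell)$. As $v''(0)>0>v''(\ell)$, $\nu$ has a zero in $[0,\xi_*]$ or in $[\xi_*,\ell]$. Step 1, applied between this zero and the corresponding endpoint, gives $\nu=0$.

In case (iii), $\nu=p[f]\,\mathcal G(\cdot,\xi_*)$ on $[0,\ell]$, where $\mathcal G$ is the mixed Green function of $-3\partial_\xi^2-Q_{\lambda_0}$. Suppose $p\ne0$. Then $\lambda_0=0$ and $\mu/p\ge0$, so \eqref{solv} gives $[f]\mathcal G(\xi_*,\xi_*)\le v'(\xi_*)$. But $v'=[f]\mathcal G_D(\cdot,\xi_*)$, where the Dirichlet Green function $\mathcal G_D$ is strictly smaller than $\mathcal G$. So $p=0$ and $\nu=0$.

In all cases $\mu_i=0$. For $\lambda_0=0$ this is \eqref{solv}. For $\lambda_0>0$, \eqref{inner} gives $\Theta=-\mu_i\dot W/\lambda_0$, whose second component must vanish at $t=0$. Thus $\|\Theta\|\to1$, while the right side of \eqref{Th} tends to $0$. A blow-up at a maximum of $|\Theta|$ now contradicts Step 1 or Step 2.
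\end{proof}

\section{Proofs of the main results of Section~\ref{sec:intro}}\label{sec:proofs}

\subsection{A Floquet discriminant}

Let $(d,U)\in\cN\cup\{B_k\}$. Let $C(\xi)$ be the $3\times3$ matrix solution of the linearized system with $C(0)=I$ and $C'(0)=0$. Let $\tilde C$ and $\tilde D$ be the matrix solutions with Cauchy data $(I,0)$ and $(0,I)$ at $\ell$. Put $K=C(2\ell)$.

The coefficients are even about $0$ and about $\ell$. Hence $C(\xi+2\ell)+C(\xi-2\ell)=2C(\xi)K$, and
\begin{equation}\label{K}
K+I=2\tilde C(0)C(\ell),\qquad K-I=2\tilde D(2\ell)C'(\ell),\qquad C'(2\ell)=2\tilde D'(0)C'(\ell).
\end{equation}
The transfer matrix from $0$ to $\ell$ has determinant $1$, so $\det\tilde D'(0)=\det C(\ell)$ by Jacobi's identity for complementary minors. Solving the three-term recurrence with Chebyshev polynomials gives, with a constant $c_k>0$,
\begin{equation}\label{fact}
\det C'(1)=c_k\,\Delta\det C'(\ell),\qquad
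\Delta=(\det C(\ell))^{\iota}\prod_{0<j<k/2}\det\Big(K-\cos\frac{2\pi j}k\,I\Big),
\end{equation}
where $\iota=1$ for even $k$ and $\iota=0$ for odd $k$.

\begin{lem}\label{lem:K}
The matrix $K$ has the eigenvalue $1$ and an eigenvalue larger than $1$.
\end{lem}

\begin{proof}
The solution $U'$ vanishes at $\ell$ and at $2\ell$. So $\tilde D(2\ell)$ is singular, and so is $K-I$.

Write the variations of $(u,z,v)$ as $(p,\,z\zeta,\,2\delta p-w)$, and put $\alpha=-G_u-2\delta G_v$. The linearized system becomes
\begin{gather*}
\ddot p=\alpha p-G_zz\zeta+G_vw,\qquad \frac{d}{dt}(z^2\dot\zeta)=z^2(p+3z\zeta),\\
\ddot w=\delta\big((2\alpha-3u+R)p-(2G_z+u)z\zeta+2G_vw\big).
\end{gather*}
Lemma~\ref{lem:three}(i) says that $6u\ge9.6-96z$. Together with $v<\frac13$ and $\delta\le\frac1{76}$, this gives
\begin{align*}
\alpha&=6u+101z-5-3v-\delta(95+101z)>0,\\
2\alpha-3u+R&=6u+201z-5-6v-\delta(190+202z)>0 .
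\end{align*}
Also $G_v>0$ and $-G_z>98u$. All coefficients are therefore positive, and nonnegative even data give solutions which are nondecreasing for $t\ge0$. In these coordinates $K-I$ is thus a nonnegative matrix with positive diagonal. By the Perron--Frobenius theorem it has a positive eigenvalue.
\end{proof}

So all eigenvalues of $K$ are real. The smallest one, $\tau$, is continuous on $\cN\cup\{B_k\}$, and $\det(K-cI)$ has the sign of $\tau-c$ for every $c<1$.

At $B_k$, Section~\ref{sec:primary} gives the frequencies $k\pi$ and $\omega_k<\pi$, and one real exponent. Hence $\tau=\cos(2\omega_k/k)$, and
\begin{equation}\label{start}
\tau>\cos(2\pi/k),\qquad \det C(\ell)<0,\qquad\det\tilde C(0)<0\qquad\text{at }B_k.
\end{equation}
At the other end we have
\begin{equation}\label{end}
\tau>\cos(2\pi/k),\quad \det C(\ell)>0,\quad\det\tilde C(0)>0,\quad\det C'(\ell)\ne0\qquad\text{for small }d.
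\end{equation}
To see this, increase $\lambda$ in \eqref{lin} from $0$ to a large value, and then shrink $J$, $\mathbf b$ and $\mathbf e$ to zero. By Proposition~\ref{prop:lin}(iii) and the first estimate in its proof, $\det C(\ell)$ and $\det\tilde C(0)$ never vanish. They are positive for the final decoupled system, so they were positive at the start. By \eqref{K}, $\tau>-1$.

If $\tau=\cos\vartheta$ with $2\pi/k\le\vartheta<\pi$, let $Z$ be the corresponding even solution. Then $Z(\cdot+2\ell)-e^{-i\vartheta}Z$ contradicts Proposition~\ref{prop:lin}(ii). The last assertion of \eqref{end} is Proposition~\ref{prop:lin}(i).

\subsection{Proof of Theorem~\ref{thm:main}}

\emph{Parts (b) and (e).} The $k$-symmetric steady states are the zeros of the analytic shooting map $(d,U(0))\mapsto U'(\ell)$, defined on an open subset of $\mathbb R^4$. Extend this map to a complex neighborhood. Let $Y$ be the irreducible component of its zero set which contains the curve bifurcating from $B_k$. It is a complex curve. Its real points form a locally finite graph in which every vertex has even degree \cite{Su}.

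By Proposition~\ref{prop:class}, $Y\cap(\cN\cup\{B_k\})$ is a subgraph whose only vertex of odd degree is $B_k$. The component of $B_k$ is therefore not compact. So it contains a simple curve $\Gamma_k^+$ which starts at $B_k$ and eventually leaves every compact subset. By Lemma~\ref{lem:basic} and Proposition~\ref{prop:class}, the part of $\cN\cup\{B_k\}$ where $d\ge d_0>0$ is compact. Hence $d\to0$ along $\Gamma_k^+$.

Let $\Gamma_k^-$ be the translate of $\Gamma_k^+$ by $\ell$. On $\Gamma_k^\pm\setminus\{B_k\}$, $z$ attains its minimum exactly $k$ times in $[0,2)$, and $0$ is a minimum point only on $\Gamma_k^+$. So the curves are disjoint. Part (e) is Proposition~\ref{prop:layer}.

\emph{Part (c).} The determinants on the right of \eqref{fact} are holomorphic on $Y$. By \eqref{end} none of them vanishes identically, so their zeros are discrete in $Y$. On $\Gamma_k^+$ they have no zeros for small $d$. Hence $\det C'(1)$ has finitely many zeros on $\Gamma_k^+$. At all other points the implicit function theorem applies.

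\emph{Part (d).} By \eqref{start} and \eqref{end}, $\det C(\ell)$ changes sign at some point of $\Gamma_k^+$. At this point $\tau=-1$, by \eqref{K}. So for each $0<j<k/2$, the function $\tau-\cos(2\pi j/k)$ is positive at both ends of the curve and negative somewhere in between. It changes sign at least twice. Different factors of $\Delta$ vanish at different values of $\tau$. Counting also the factor $\det C(\ell)$ when $k$ is even, we see that $\Delta$ changes sign at $k-1$ points at least.

Suppose that all steady states near one of these points lie on $\Gamma_k^+$. On each side of the point, the curve is a nondegenerate graph over $d$. Apply the homotopy invariance of the Brouwer degree to the shooting map on $[0,\ell]$. It shows that $\det C'(\ell)$ keeps its sign if $d$ is monotone through the point, and changes sign if $d$ turns back. The shooting map on $[0,1]$ gives the same rule for $\det C'(1)$. Then $\Delta$ keeps its sign by \eqref{fact}, a contradiction.

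For $\Gamma_k^-$, exchange the roles of $0$ and $\ell$. This replaces $C(\ell)$ by $\tilde C(0)$, and $K$ by $2C(\ell)\tilde C(0)-I$, which has the same eigenvalues. The proofs of (c) and (d) are unchanged.

\emph{Part (a).} The local statements were proved in Section~\ref{sec:primary}. For $k\ge3$ the global statement follows from (b). For $k=1,2$, apply \cite{Ra} on $[0,1/k]$: the continuum is either not compact, or it contains some $B_{jk}$ with $j\ge2$. In the first case it reaches $d=0$, by Lemma~\ref{lem:basic}. In the second case it contains the continuum issued from $B_{jk}$. This settles $k=2$, and then $k=1$. \qed

\subsection{Proof of Corollary~\ref{cor}}

If $k\ge3$ and $d<d_k$, each of $\Gamma_k^\pm$ contains a steady state with parameter $d$. These states differ from each other and from $U^*$. Finally, $m_k>2/3$ gives $d_k>1/(15k^2)$. \qed

\subsection{Proof of Theorem~\ref{thm:sharp}}

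Suppose that a sequence forms $k$ layers. We show that $\ell<1/2$. Blow up at points where $z$ takes a fixed value in $(0,\frac13)$ which is not a root of $P(\cdot,v(\xi_*))$. By Section~\ref{sec:blow} we obtain a front with $v=v(\xi_*)$.

\emph{We first show that $v(\xi_*)>0.2635$.} Otherwise \eqref{244} gives $6.2\le A\le6.27$ and $0.475\le z_+\le0.5$. For $\sigma=15z-1.74$,
\[
N(\sigma,z,0.244)+z\sigma\sigma'\ge2.65-108.1z+1116z^2>0 .
\]
The supremum of $S-\sigma(z)$ is attained on the front or at one of its limit equilibria. So the proof of Lemma~\ref{lem:bar} gives $S\le\sigma$.

Let $\phi=(1-10z/3)^2$. The identities \eqref{lap0}, together with $\int zS\,dz=0$, yield
\[
\int_0^{z_+}P\,dz+\frac{100A}{774}\int_0^{z_+}zP\,dz=\int_0^{z_+}\big(A\phi S-\tfrac52S^2\big)dz .
\]
Since $\int zP\,dz>0$, the left side is at least
\[
\int_0^{0.475}(1+0.8z)P(z,0.2635)\,dz>-0.70 .
\]
On the right side, we use $S\le\sigma\le0$ for $z\le0.116$, and we maximize over $S$ elsewhere. This gives the upper bound
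\[
\int_0^{0.116}\big(6.2\phi\sigma-\tfrac52\sigma^2\big)dz+\frac{6.27^2}{10}\int_{0.116}^{0.5}\phi^2dz<-0.772+0.052=-0.72 ,
\]
a contradiction.

\emph{The length of the plateaus.} On $(\xi_*,\ell]$ all blow-ups are constant, with $z=z_+(v)\ge\frac13$. Hence $v\le19/59$ and $3v''=-F(z_+(v))<0$ there. Since $v'(\ell)=0$, $v$ increases on this interval, by at most $19/59-0.2635<0.05854$. Also $z_+\le0.477$, so $1.6\le F(z_+)\le1.761$. Consequently
\[
\ell-\xi_*\le\sqrt{6\cdot0.05854/1.6}<0.4686,\qquad v'(\xi_*)\le\sqrt{\tfrac23\cdot1.761\cdot0.05854}<0.2622 .
\]
On $[0,\xi_*)$ we have $3v''=(95+3u)v\ge100v$, because $u>5/3$. With $\omega=10/\sqrt3$ and $v'(0)=0$, this gives
\[
\omega\tanh(\omega\xi_*)\le\frac{v'(\xi_*)}{v(\xi_*)}\le\frac{0.2622}{0.2635},
\]
so $\xi_*<0.0302$. Therefore $\ell<0.499$. \qed

\appendix
\section{Appendix}

\subsection{Proof of Lemma~\ref{lem:three}}\label{app:bar}

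For (i), take $v_0=2/101+2\delta$. This is at most $v_1$ because $P_1(0)\le0$. With $\sigma=\frac25+13z$,
\[
N(\sigma,z,v_0)+z\sigma\sigma'\ge(2.29-82.6z+1056z^2)+\delta\big((99.8-156z)\sigma+503z-324z^2\big).
\]
Both brackets are positive on $[0,\frac23]$.

For (ii) and (iii), let $A=A(v_1)$ and let $L$ be the positive root of $L=A+B\tilde z+\tilde z\tilde P'(\tilde z)/L$. If $\sigma=\tilde P/l$, with a positive function $l$ such that $l(\tilde z)=L$, then
\[
N(\sigma,z,v_1)+z\sigma\sigma'\ge\sigma\,\Xi,\qquad \Xi=A+Bz-3(1+\delta)\sigma+z\sigma'-l,\qquad\Xi(\tilde z)=0 .
\]
It suffices that $\Xi$ has the sign of $z-\tilde z$.

For (ii) take $l=L$. On $[0,z_m]$ we have $\Xi'\ge84-2.04\cdot184/6>0$. Continue $\sigma$ by a constant beyond $z_m$. There $N(\sigma,z,v_1)$ increases with $z$, so the hypothesis of Lemma~\ref{lem:bar} still holds.

For (iii) take $l=L(1+4z)/(1+4\tilde z)$. By \eqref{osc} and \eqref{r}, which do not use this lemma, we have $r\le0.12$, $\tilde z\ge0.2$ and $A\le7.6$. The function $\sigma$ is an affine function minus a positive multiple of $1/(1+4z)$. So $\sigma$ is concave and $\Xi$ is convex. Also $\sigma'\ge-2qr/L>-3$ on $[0,z_m+r]$. It remains to check that $\Xi(0)\le0$. Since $l(0)\ge(A+B\tilde z)/(1+4\tilde z)$, this follows from
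\[
(B-4A)(A+B\tilde z)\ge54(7.6+84\tilde z)\ge828\big(\tfrac23-\tilde z\big)(1+4\tilde z)^2 .
\]
The last inequality holds at $\tilde z=0.2$, and beyond that point its right side has slope below $2900$. \qed

\subsection{Bounds for the function $g$}\label{app:g}

For fixed $E$ and $n\le E$, $g(n)$ increases with $a$, and $a\ge\max(0,0.32-E)$. Moreover $g$ is concave, and $g(E/2)\ge g(E)$. So \eqref{g} needs to be checked only at $n=E$, and at $n=1/12$ when $E\ge1/6$.

At $n=E$ we have
\[
g(E)\ge\frac{E^2(1.28-3E)}{6(0.64-E)} .
\]
The inequality $2.72g(E)\ge E/5-0.0135$ then follows from
\[
0.05184-0.849E+4.6816E^2-8.16E^3\ge0 .
\]
On $[0,0.27]$ this cubic exceeds $0.002$; its local minimum is near $E=0.148$. For $0.27\le E\le0.333$, the lower bound for $g(E)$ is at least its value at $0.27$, which exceeds $0.0386/2.72$.

At $n=1/12$ and for $E\le0.32$,
\[
12g(\tfrac1{12})\ge j(E):=E-\frac1{18}-\frac{E-1/24}{72(0.3616-E)} .
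\]
The function $j$ is concave. At $E=\frac16$, $0.2605$ and $0.32$ it exceeds $0.102$, $0.174$ and $0.171$. The function $12\theta/2.72$ is affine between these points, with values below $0.088$, $0.1703$ and $0.1703$. For $E\ge0.32$, the bound $a\ge0$ gives $12g(\frac1{12})\ge2E/3-1/24>0.171$. This proves \eqref{g}.

Finally, $g(n)/n$ decreases with $n$. In the table of Section~\ref{sec:B} we have $E\le0.291$, and $j$ increases in this range. So $g_*\ge j(0.329-\bar a)$, which gives the first four columns. In the last two columns $a\ge0.158$ and $E\le0.175$, so
\[
g_*\ge\frac{g(E/2)}{E/2}=E\Big(\frac23-\frac E{16a+4E}\Big)\ge0.612\,(0.329-\bar a).
\]

\end{document}
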